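\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\hh}{\mathbb{H}}

\title{\bf Non commutative eigenvalue problems:\\ matrices with no singular eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a negative answer to Cohn's question whether every square matrix over
a skew field has a singular (left) eigenvalue in some larger skew field. The
counterexample is an explicit $4\times 4$ matrix over a rational quaternion
algebra, and it comes from the non commutative Cauchy kernel of \cite{cgss}.
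We then prove that a quaternion division algebra, over any field, has an
algebraically closed extension in the sense of Cohn if and only if it is
definite at some ordering of its center.
\end{abstract}

\section{Introduction}

Let $A$ be a square matrix with entries in a skew field $K$. An element
$\lambda$ is a singular eigenvalue, or left eigenvalue, of $A$ if
$A-\lambda I$ is not invertible. When $K$ is commutative one finds such an
element by adjoining a root of the characteristic polynomial, and by repeating
the operation one arrives at the algebraic closure of $K$. Cohn proposed to
approach equations over skew fields in the same way, through eigenvalues, see
\cite{cohn77} and \cite[Chapter 8]{cohn95}. The basic question in this
approach is the following one.
\begin{quote}
{\it Does every square matrix over a skew field $K$ have a singular eigenvalue
in some extension of $K$?}
\end{quote}
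As usual in this theory, a central subfield $k$ of $K$ is fixed and is required
to remain central in the extensions; for $k=\qq$ this is no restriction. A
positive answer would imply that every skew field embeds in one which is
algebraically closed, in the sense that all of its square matrices have a
singular eigenvalue.

The answer is known to be positive for companion matrices and for matrices of
order two, by Cohn's theorem on one-sided polynomial equations
\cite[Section 8.5]{cohn95}. It is also positive for all matrices over the real
quaternions $\hh$, by a topological theorem of Wood \cite{wood}. For the
computation of singular eigenvalues see \cite{huangso}, \cite{chapman} and the
recent \cite{sebek}. In a different direction, Makar-Limanov \cite{ml}
constructed a skew field in which every non constant polynomial has a root;
the relations between this property and Cohn's notions are discussed in
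\cite{kolesnikov} and \cite{survey}. To our knowledge, the general question
has remained open.

The difficulty in finding a counterexample is that the extension is arbitrary:
it may have infinite dimension, and no determinant is available in it.
Equations without solutions in any extension have long been known, the simplest
being $xi-ix=1$, see \cite{johnson}, \cite{cohn73}. They do not decide the
question, however. The solutions of a linear equation
$\sum_\ell a_\ell xb_\ell=c$, $c\neq 0$, are the inverses of the non zero
singular eigenvalues of a matrix of rank one, and that matrix still has the
singular eigenvalue $0$.

Our tool is the Cauchy kernel
$$
S^{-1}(s,q)=-(q^2-(s+\bar s)q+s\bar s)^{-1}(q-\bar s),
$$
on which Colombo, Gentili, Sabadini and Struppa \cite{cgss} founded the
$S$-spectrum and the quaternionic functional calculus. They observed that its
algebraic properties do not require the components of $q$ to commute, and this
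lets us use it in an unknown extension of a quaternion algebra. We build a
matrix whose eigenvalue equation, wherever the kernel is defined, takes the
impossible form $Ys-sY=1$. On the sphere where the kernel is singular only two
points have to be examined, and an arithmetic condition excludes both. In
particular, we prove that if $i^2=2$, $j^2=3$, $ij=-ji$, then the matrix
\begin{equation}\label{explicit}
\left[\begin{array}{cccc}
i&-2&j&0\\
1&-i&0&j\\
1&0&-2&-2i\\
0&1&-i&-2
\end{array}\right]
\end{equation}
has no singular eigenvalue in any skew field that contains the division algebra
$\qq+\qq i+\qq j+\qq ij$.

The construction works, in every characteristic, for all quaternion division
algebras in which $-1$ is a reduced norm (Theorem \ref{main}), and four is the
least possible order over a quaternion algebra (Theorem \ref{small}). By
iterating it we obtain a converse of Wood's theorem: the only quaternion
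division algebras with an algebraically closed extension are those which embed
in Hamilton's quaternions over a real closed field (Theorem \ref{embedding}).

Finally, we indicate the limits of these results. The matrix (\ref{explicit})
involves non central elements that are algebraic over $k$, so the construction
does not apply when $k$ is algebraically closed. Under that additional
hypothesis we only show that the stronger form of the problem, which asks for a
non zero singular eigenvalue, also has a negative answer (Proposition
\ref{nonzero}). This is a short consequence of a theorem of Rowen and Saltman
\cite{rs}.

\section{Singular eigenvalues and quaternion algebras}

\subsection{\it Singular eigenvalues.}

Throughout the paper $k$ is a commutative field of arbitrary characteristic. A
division $k$-algebra is a skew field, possibly of infinite dimension, whose
center contains $k$. An {\it extension} of a division $k$-algebra $K$ is a
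division $k$-algebra $D$ which contains $K$ as a $k$-subalgebra. Elements of
$D$ multiply matrices entrywise, on the side on which they are written.

\begin{definition}
Let $A$ be a square matrix over $K$ and let $D$ be an extension of $K$. The
left spectrum of $A$ in $D$ is
$$
\sigma_L(A;D)=\{\lambda\in D\ :\ A-\lambda I\ \mbox{is not invertible over }D\},
$$
and its elements are the singular eigenvalues of $A$ in $D$. We say that $D$ is
algebraically closed (in the sense of Cohn) if $\sigma_L(A;D)\neq\emptyset$ for
every square matrix $A$ over $D$.
\end{definition}

\noindent
Thus $\lambda\in\sigma_L(A;D)$ if and only if $Av=\lambda v$ for some non zero
column $v$ over $D$. The next two results will be needed only in Section 5.

\begin{theorem}\label{wood} (Wood \cite{wood})
The algebra of Hamilton's quaternions over a real closed field is algebraically
closed.
\end{theorem}

\noindent
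Wood treats the field of real numbers. For matrices of a given order the
statement is a first order sentence, so it holds over all real closed fields by
Tarski's principle.

\begin{theorem}\label{cohn} (Cohn \cite[Chapters 2 and 5, Section 8.5]{cohn95})
\begin{itemize}
\item[(I)] Any two division $k$-algebras have a common extension whose center
is $k$.
\item[(II)] Every equation $z^m+a_1z^{m-1}+\ldots+a_m=0$, $m\geq 1$, with
coefficients in a division $k$-algebra $K$ has a solution in an extension of
$K$.
\end{itemize}
\end{theorem}

\subsection{\it Quaternion algebras and their extensions.}

Our reference for this material is \cite{voight}. Let $K$ be a quaternion
division algebra with center $k$. It contains separable quadratic extensions of
$k$. Let $F=k(s)$ be any of them, and let $c\mapsto\bar c$ be the non trivial
$k$-automorphism of $F$. Then
\begin{equation}\label{presentation}
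K=F\oplus Fj,\qquad jc=\bar cj\quad (c\in F),\qquad j^2=b\in k\setminus\{0\}
\end{equation}
for a suitable $j$, and the reduced norm of $c\in F$ is $c\bar c$. We set
$$
t=s+\bar s\in k,\qquad n=s\bar s\in k,\qquad \delta=s-\bar s\neq 0,
$$
so that $s^2=ts-n$. If the characteristic is not $2$ we may choose $s=i$ with
$\bar i=-i$ and $i^2=a\in k$, and we write $K=(a,b)_k$. We call $K$
{\it definite} at an ordering of $k$ if its reduced norm is a positive definite
form, that is, if $a<0$ and $b<0$.

\begin{lemma}\label{grading}
Let $D$ be a division $k$-algebra containing $F$, and let
$$
D_0=\{x\in D\ :\ xs=sx\},\qquad D_1=\{x\in D\ :\ xs=\bar sx\}.
$$
Then $D=D_0\oplus D_1$ is a $\mathbb{Z}/2$-grading of the ring $D$, and the
components of $x\in D$ are given by
\begin{equation}\label{components}
\delta x_0=xs-\bar sx,\qquad \delta x_1=sx-xs .
\end{equation}
\end{lemma}
\begin{proof}
Since $t$ and $n$ are central, we have
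$$
(xs-\bar sx)s=(t-\bar s)xs-nx=s(xs-\bar sx),
$$
$$
(xs-sx)s=(t-s)xs-nx=\bar s(xs-sx).
$$
Hence (\ref{components}) defines elements $x_0\in D_0$ and $x_1\in D_1$, whose
sum is $x$. Moreover $D_0\cap D_1=0$ because $\delta\neq0$. For all $c\in F$ we
have $xc=cx$ if $x\in D_0$ and $xc=\bar cx$ if $x\in D_1$, and this gives the
rule for products.
\end{proof}

\noindent
The elements of $D_0$ will be called {\it even} and those of $D_1$ {\it odd}.

\section{The Cauchy kernel over a skew field}

In this section $D$ is any division $k$-algebra containing $F=k(s)$. The first
definition and the first lemma are taken from \cite{cgss}, with $D$ in place of
$\hh$. Explicit solutions of equations of this type over division rings go back
to Johnson \cite{johnson}.

\begin{definition}
For $q\in D$ let $Q_s(q)=q^2-tq+n$. We say that $s$ belongs to the $S$-spectrum
of $q$ if $Q_s(q)=0$. Otherwise we define the Cauchy kernel
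$$
S^{-1}(s,q)=-Q_s(q)^{-1}(q-\bar s).
$$
\end{definition}

\begin{lemma}\label{resolvent} (The $S$-resolvent equation)
If $Q_s(q)\neq 0$, then
$$
S^{-1}(s,q)s-qS^{-1}(s,q)=1 .
$$
\end{lemma}
\begin{proof}
The element $Q_s(q)$ commutes with $q$, and
$-(q-\bar s)s+q(q-\bar s)=Q_s(q)$.
\end{proof}

\begin{remark}\label{metro}{\rm
For $q=s$ the same equation has no solution: by (\ref{components}) the element
$Ys-sY$ is odd for every $Y\in D$, so it is different from $1$.}
\end{remark}

\noindent
We now combine these two facts. Consider the matrices
$$
J=\left[\begin{array}{cc}t&-n\\1&0\end{array}\right],\qquad
e=\left[\begin{array}{c}s\\1\end{array}\right],\qquad
f=[\,1,\ -s\,],\qquad
N=ef=\left[\begin{array}{cc}s&-s^2\\1&-s\end{array}\right].
$$
The entries of $J$ are central, and direct multiplication gives
\begin{equation}\label{relations}
J^2-tJ+nI=0,\qquad Je=se,\qquad fJ=\bar sf,\qquad fYe=Ys-sY\quad (Y\in D).
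\end{equation}

\begin{theorem}\label{twopoints}
Let $p,q,r\in D$, with $p\neq0$ and $r\neq 0$. The matrix
$$
M=J-qI-rNp
$$
is singular if and only if $q=r\bar sr^{-1}$ or $q=p^{-1}sp$.
\end{theorem}
\begin{proof}
Suppose first that $s$ is not in the $S$-spectrum of $q$. All conjugates of $s$
and of $\bar s$ are zeros of $Q_s$, so neither equality holds and we must prove
that $M$ is invertible. By (\ref{relations}),
$$
(J-qI)(tI-J-qI)=Q_s(q)I,
$$
hence $J-qI$ is invertible. Since $Q_s(r^{-1}qr)=r^{-1}Q_s(q)r\neq0$, we can
define
$$
X=r\,S^{-1}(s,r^{-1}qr).
$$
Lemma \ref{resolvent} gives $Xs-qX=r$, and therefore
$$
(J-qI)Xe=XJe-qXe=(Xs-qX)e=re .
$$
Let $Mw=0$ and put $h=fpw\in D$. Then $(J-qI)w=reh$, so that $w=Xeh$. With
$Y=pX$ we obtain
$$
h=fYe\,h=(Ys-sY)h .
$$
By Remark \ref{metro} this forces $h=0$, and so $w=0$.

Suppose now that $Q_s(q)=0$, and let
$$
w_0=\left[\begin{array}{c}q\\1\end{array}\right],\qquad \eta_0=[\,1,\ q-t\,].
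$$
Then $(J-qI)w_0=0$ and $\eta_0(J-qI)=0$. The second row of $J-qI$ is
$[\,1,\ -q\,]$, so its kernel is exactly $w_0D$. We also have
$$
\eta_0re=qr-r\bar s,\qquad fpw_0=pq-sp .
$$
If the first of these elements vanishes then $\eta_0M=0$, and if the second one
vanishes then $Mw_0=0$. Conversely, let $Mw=0$ with $w\neq0$. Then
$$
0=\eta_0Mw=-(\eta_0re)(fpw).
$$
As $D$ has no zero divisors, either $\eta_0re=0$ or $fpw=0$. In the latter case
$(J-qI)w=0$, so $w$ is a non zero right multiple of $w_0$, and $fpw_0=0$.
\end{proof}

\section{A matrix with empty left spectrum}

We return to the quaternion division algebra (\ref{presentation}). The
following matrix is designed so that its eigenvalue problem reduces to Theorem
\ref{twopoints}, and so that the two exceptional values of $q$ lead to
equations of the same form.

\begin{definition}
We denote by $A(s,j)$ the $4\times4$ matrix over $K$
$$
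A(s,j)=\left[\begin{array}{cc}N&jI\\ I&-s(J-\bar sI)\end{array}\right]
=\left[\begin{array}{cccc}
s&-s^2&j&0\\
1&-s&0&j\\
1&0&-s^2&ns\\
0&1&-s&n
\end{array}\right].
$$
\end{definition}

\begin{theorem}\label{spectrum} (The left spectrum of $A(s,j)$)
Let $D$ be an extension of $K$. An element $\lambda\in D$ is a singular
eigenvalue of $A(s,j)$ if and only if $\lambda\neq 0$ and the equation
\begin{equation}\label{key}
x^2=j+c\,(sx-xs)
\end{equation}
holds either with $c=\bar s$, $x=\lambda$, or with $c=s$, $x=\lambda^{-1}j$.
\end{theorem}
\begin{proof}
Write a column of $D^4$ as a pair of columns $v,w\in D^2$. The eigenvalue
equation is the system
$$
Nv+jw=\lambda v,\qquad v=\lambda w+s(J-\bar sI)w .
$$
By (\ref{relations}) we have $Ns(J-\bar sI)=se\,f(J-\bar sI)=0$. If we
substitute the second equation in the first one we therefore get
$P(\lambda)w=0$, where
$$
P(\lambda)=\lambda sJ-(n\lambda-\lambda^2+j)I-N\lambda .
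$$
Since $w=0$ implies $v=0$, the element $\lambda$ is a singular eigenvalue if
and only if $P(\lambda)$ is singular. The matrix $P(0)=-jI$ is invertible. For
$\lambda\neq0$ set
$$
r=(\lambda s)^{-1},\qquad p=\lambda,\qquad q=r(n\lambda-\lambda^2+j).
$$
Then $rP(\lambda)=J-qI-rNp$, and Theorem \ref{twopoints} applies. The condition
$q=r\bar sr^{-1}$ reads
$$
n\lambda-\lambda^2+j=\bar s\lambda s,
$$
which is (\ref{key}) with $c=\bar s$ and $x=\lambda$. The condition
$q=p^{-1}sp$ reads
$$
n\lambda-\lambda^2+j=\lambda s\lambda^{-1}s\lambda .
$$
We multiply it on the left by $\lambda^{-1}$ and on the right by
$x=\lambda^{-1}j$. Since $sj=j\bar s$, we obtain the equivalent condition
$$
nx-j+x^2=sx\bar s .
$$
As $sx\bar s-nx=s(x\bar s-\bar sx)=s(sx-xs)$, this is (\ref{key}) with $c=s$.
\end{proof}

\noindent
The even and odd components of an element of $D$ need not commute. The
essential property of equation (\ref{key}) is that it forces them to do so.

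\begin{lemma}\label{commute}
Let $D$ be an extension of $K$, let $c\in\{s,\bar s\}$, and let $x\in D$ be a
solution of (\ref{key}). Write $x=y+u$ with $y$ even and $u$ odd. Then
$$
y\neq0,\qquad u\neq0,\qquad y^2=-u^2,\qquad yu=uy .
$$
If $\bar s=-s$, then $y$ and $u$ also commute with $j$.
\end{lemma}
\begin{proof}
Put $\theta=c\delta\in F$ and note that
$\theta+\bar\theta=(c-\bar c)\delta$ is a non zero element of $k$. By
(\ref{components}), equation (\ref{key}) says that
$$
g:=x^2=j+\theta u ,
$$
so $g$ is odd. Since $j\neq0$ we have $x\neq 0$, and hence $g\neq0$. The even
component of $x^2$ is $y^2+u^2$. Thus $y^2=-u^2$, and neither $y$ nor $u$ is
zero. Taking odd and even components in $xg=gx$ we find
$$
yg=gy,\qquad ug=gu .
$$
Now we square the identity $j=g-\theta u$. As $g$ and $u$ are odd and commute,
$$
b=g^2-g\theta u-\theta ug+\theta u\theta u
=g^2-(\theta+\bar\theta)\,ug+\theta\bar\theta\,u^2 .
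$$
The element $y$ commutes with $b$, with $g$ and with $u^2=-y^2$. It therefore
commutes with $ug$, and so with $u$. Finally, if $\bar s=-s$ then
$\theta=\pm2s^2\in k$, and $j=g-\theta u$ commutes with $y$ and $u$.
\end{proof}

\begin{theorem}\label{main} (Emptiness of the left spectrum)
Let $K$ be a quaternion division algebra with center $k$, and assume that $-1$
is the reduced norm of an element of $K$. Then there is a $4\times4$ matrix $A$
over $K$ such that $\sigma_L(A;D)=\emptyset$ for every extension $D$ of $K$.
One can take $A=A(s,j)$ for any presentation (\ref{presentation}) in which $F$
contains an element $\varepsilon$ with $\varepsilon\bar\varepsilon=-1$.
\end{theorem}
\begin{proof}
Such a presentation exists. In characteristic $2$ we take $\varepsilon=1$ and
any $F$. In the other characteristics we take for $F$ a maximal subfield
containing an element of reduced norm $-1$.

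Suppose that $A(s,j)$ has a singular eigenvalue in $D$. By Theorem
\ref{spectrum} and Lemma \ref{commute} there are an even $y\neq 0$ and an odd
$u$ such that $yu=uy$ and $y^2=-u^2$. The odd element $\varepsilon u$ commutes
with $y$, and
$$
(\varepsilon u)^2=\varepsilon\bar\varepsilon u^2=y^2 .
$$
Hence $(y-\varepsilon u)(y+\varepsilon u)=0$, that is, $y=\pm\varepsilon u$.
So $y$ is both even and odd, which contradicts $y\neq0$.
\end{proof}

\noindent
Direct sums of copies of $A$ give examples of every order divisible by four.
The following examples show the role of the hypothesis.

\begin{example}{\rm
1. The algebra $K=(2,3)_\qq$ is a division algebra: $2$ is not a square modulo
$3$, so $3$ is not a norm from $\qq(\sqrt2)$. Take $s=i$ and
$\varepsilon=1+i$. Then $\varepsilon\bar\varepsilon=-1$, $n=-2$, and $A(i,j)$
is the matrix (\ref{explicit}). Since $\qq$ is central in every skew field
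containing $K$, this matrix has no singular eigenvalue in any such skew field.
\par\noindent
2. Theorem \ref{main} applies to every quaternion division algebra whose center
contains a square root of $-1$, and in particular to all those of
characteristic $2$.
\par\noindent
3. Let $K=D=\hh$ and $s=i$, so that the hypothesis fails. By Lemma
\ref{commute} a solution of (\ref{key}) has the form $x=\rho(\pm1+j)$ with
$\rho$ real. Substituting, we find
$$
\sigma_L(A(i,j);\hh)=\Big\{\frac{1+\sqrt3}{2}(1+j),\ \frac{1-\sqrt3}{2}(1+j)\Big\},
$$
in agreement with Wood's theorem.}
\end{example}

\section{Algebraically closed extensions}

If $-1$ is not a reduced norm, the matrix $A(s,j)$ may have singular
eigenvalues. Each of them, however, produces new quaternion algebras inside the
extension, and the construction can be applied to these in turn.

\begin{lemma}\label{step}
Let the characteristic of $k$ be different from $2$, and let $D$ be a division
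$k$-algebra such that every $4\times4$ matrix over $D$ has a singular
eigenvalue in $D$. Let $i,j\in D$ satisfy $ij=-ji$, $i^2=a$, $j^2=b$, with
$a,b\in k\setminus\{0\}$. Then:
\begin{itemize}
\item[(I)] there is $\tau\in D$ which commutes with $i$ and $j$ and satisfies
$\tau^2=-b$;
\item[(II)] for all $\alpha,\beta\in k$ there is a non zero $j'\in D$ such that
$$
ij'=-j'i,\qquad (j')^2=b-(\alpha^2-a\beta^2).
$$
\end{itemize}
\end{lemma}
\begin{proof}
The elements $i,j$ generate a quaternion division algebra with center $k$, and
$A(i,j)$ has a singular eigenvalue in $D$. By Theorem \ref{spectrum} and Lemma
\ref{commute}, with $s=i$, there are an even $y\neq0$ and an odd $u\neq0$ such
that $y^2=-u^2$ and $y,u,j$ commute with each other. The element
$\tau=yu^{-1}j$ is even, so it commutes with $i$. It also commutes with $j$,
and $\tau^2=-b$. This proves (I).

To prove (II), let $c=\alpha+\beta i$ and $\mu=c\bar c=\alpha^2-a\beta^2$. If
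$c=0$ we take $j'=j$. Otherwise $\mu\neq0$, and we set
$$
j_1=c^{-1}j,\qquad b_1=j_1^2=b/\mu,\qquad \xi=i(j_1+b_1).
$$
The element $j_1$ anticommutes with $i$, so it is not central and $\xi\neq0$.
Moreover
$$
j_1\xi=-\xi j_1,\qquad \xi^2=a(b_1-j_1)(b_1+j_1)=ab_1(b_1-1).
$$
We apply (I) to the pair $j_1,\xi$ in place of $i,j$. We obtain $\tau\neq0$
which commutes with $j_1$ and $\xi$, hence also with
$i=\xi(j_1+b_1)^{-1}$, and which satisfies $\tau^2=-ab_1(b_1-1)$. The element
$$
j'=c\,\tau\,(ij_1)^{-1}
$$
is non zero and anticommutes with $i$. Since $(ij_1)^2=-ab_1$, its square is
$\mu(b_1-1)=b-\mu$.
\end{proof}

\begin{theorem}\label{embedding} (Converse of Wood's theorem)
Let $k$ be any field and let $K$ be a quaternion division algebra with center
$k$. The following conditions are equivalent:
\begin{itemize}
\item[(I)] $K$ has an algebraically closed extension;
\item[(II)] $K$ has an extension $D$ such that every $4\times4$ matrix over $D$
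has a singular eigenvalue in $D$;
\item[(III)] $K$ is definite at some ordering of $k$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (III), and let $R$ be the real closure of $k$ at the given ordering.
Then $K\otimes_kR\cong(-1,-1)_R$, so (I) follows from Theorem \ref{wood}. It is
clear that (I) implies (II).

Assume (II). By Theorem \ref{main} the characteristic is not $2$, so we can
write $K=(a,b)_k$. Let $T$ be the set of all finite sums of elements
$\alpha^2-a\beta^2$ with $\alpha,\beta\in k$. It contains $-a$ and all squares,
and it is closed under sums and products. Repeated use of Lemma \ref{step} (II)
shows that, for every $\mu\in T$, the element $b-\mu$ is the square of a non
zero element of $D$ which anticommutes with $i$. In particular $b\notin T$.

Every element of $k$ is a difference of two squares, so $-1\in T$ would imply
$T=k$. Hence $-1\notin T$, and $T$ is a preordering of $k$. By Artin--Schreier
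theory a preordering is the intersection of the non negative cones of the
orderings that contain it \cite[Chapter VIII]{lam}. So there is an ordering for
which all elements of $T$ are non negative and $b<0$. For this ordering we also
have $a<0$, which proves (III).
\end{proof}

\noindent
Over a global field no iteration is needed, and the original question has a
complete answer for quaternion algebras.

\begin{corollary}
Let $K$ be a quaternion division algebra whose center $k$ is a global field.
Every square matrix over $K$ has a singular eigenvalue in some extension of $K$
if and only if $K$ is ramified at a real place of $k$. In all the other cases
there is a counterexample of order four.
\end{corollary}
\begin{proof}
If $K$ is ramified at a real place, then $\hh$ is an extension of $K$ and
Theorem \ref{wood} applies. The Hasse--Schilling theorem
\cite[Section 14.7]{voight} states that a non zero element of $k$ is a reduced
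norm if and only if it is positive at all the real places where $K$ is
ramified. If there are no such places, then $-1$ is a reduced norm and Theorem
\ref{main} applies.
\end{proof}

\noindent
Next we show that the order four cannot be lowered. The case of order two is
due to Cohn. For odd orders we use an algebraic counterpart of Wood's degree
argument.

\begin{theorem}\label{small}
Let $K$ be a quaternion division algebra with center $k$, and let $A$ be an
$m\times m$ matrix over $K$, where $m=2$ or $m$ is odd. Then $A$ has a singular
eigenvalue in an extension of $K$.
\end{theorem}
\begin{proof}
Let $m=2$. If $A_{12}=0$, then $A_{22}$ is a singular eigenvalue. Otherwise, by
Theorem \ref{cohn} (II), some extension contains a solution $z$ of
$(A_{11}+A_{12}z)z=A_{21}+A_{22}z$. Then $A_{11}+A_{12}z$ is a singular
eigenvalue, and the column with entries $1,z$ is an eigenvector.

Let $m$ be odd. Denote by $G_d$ the projective $k$-variety of the
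four-dimensional right $K$-submodules of $K^d$. It is a generalized
Severi--Brauer variety, and over an algebraic closure $\bar k$ it becomes the
Grassmannian ${\rm Gr}(2,2d)$. Let $\mathcal{Q}$ be the tautological quotient
bundle on $G_2$ and let $\mathcal{V}$ be the tautological subbundle on $G_m$.
The right $K$-linear map
$$
K^m\to(K^2)^m,\qquad v\mapsto\big((Av)_\ell,\,v_\ell\big)_{\ell=1,\ldots,m},
$$
induces a section $\varphi$ of the vector bundle
$\mathcal{E}={\rm Hom}_K(\mathcal{V},\mathcal{Q}^{\oplus m})$ on
$G_2\times G_m$.

Over $\bar k$, Morita equivalence identifies $\mathcal{E}$ with
${\rm Hom}(\mathcal{V}_0,\mathcal{Q}_0^{\oplus m})$, where $\mathcal{V}_0$ and
$\mathcal{Q}_0$ are the corresponding rank two bundles on ${\rm Gr}(2,2m)$ and
${\rm Gr}(2,4)$. Thus $\mathcal{E}$ has rank $4m=\dim(G_2\times G_m)$. By the
Thom--Porteous formula \cite[Section 14.4]{fulton}, the push-forward of
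$c_{4m}(\mathcal{E})$ to ${\rm Gr}(2,4)$ is $c_2^2-c_1c_3$, where the $c_\ell$
are the Chern classes of $\mathcal{Q}_0^{\oplus m}$. In terms of the Chern
classes $\sigma_1,\sigma_2$ of $\mathcal{Q}_0$ we have
$$
c_1=m\sigma_1,\qquad c_2=m\sigma_2+\binom m2\sigma_1^2,\qquad
c_3=m(m-1)\sigma_1\sigma_2+\binom m3\sigma_1^3 .
$$
The classes $\sigma_1^4$, $\sigma_1^2\sigma_2$, $\sigma_2^2$ have degrees
$2$, $1$, $1$. Therefore
$$
\deg c_{4m}(\mathcal{E})
=m^2+2m\binom m2+2\binom m2^2-m^2(m-1)-2m\binom m3 ,
$$
and this number is odd.

The top Chern class is represented, over $k$, by a cycle supported on the zero
scheme of $\varphi$ \cite[Section 14.1]{fulton}. Hence $\varphi$ vanishes at a
closed point whose residue field $E$ has odd degree over $k$. An extension of
odd degree does not split $K$, so $D=K\otimes_kE$ is a division algebra. The
point consists of two lines $(p,q)D\subset D^2$ and $vD\subset D^m$ such that
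$$
(Av)_\ell=ph_\ell,\qquad v_\ell=qh_\ell\qquad(\ell=1,\ldots,m)
$$
for suitable $h_\ell\in D$. Since $v\neq0$ we have $q\neq0$, and
$Av=pq^{-1}v$.
\end{proof}

We finish with the stronger form of the problem, which corresponds to Cohn's
fully algebraically closed skew fields, see \cite[Chapter 8]{cohn95} and
\cite[Definition 1.1.35]{survey}. It asks for a {\it non zero} singular
eigenvalue of every matrix that cannot be made triangular by conjugation with a
matrix over the center. Because of the equation in Remark \ref{metro}, one has
to exclude non central algebraic elements, for instance by taking $k$
algebraically closed. This is not enough. Indeed, Rowen and Saltman \cite{rs}
proved that there exist an algebraically closed commutative field $k$ and
division $k$-algebras $K_1$, $K_2$ such that $K_1\otimes_kK_2$ has zero
divisors, and this has the following consequence.

\begin{prop}\label{nonzero}
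There exist a skew field $K$ with algebraically closed center $k$ and a square
matrix $B$ over $K$ such that $B$ is not nilpotent, $B$ is not similar over $k$
to a triangular matrix, and $\sigma_L(B;D)\subseteq\{0\}$ for every extension
$D$ of $K$.
\end{prop}
\begin{proof}
By Theorem \ref{cohn} (I) there is a common extension $K$ of $K_1$ and
$K_2^{\rm op}$ with center $k$. The ring $K\otimes_kK^{\rm op}$ contains
$K_1\otimes_kK_2$, so it has non zero elements $\alpha,\beta$ with
$\alpha\beta=0$. It acts on every extension $D$ of $K$ by
$(a\otimes a')(x)=axa'$. It is a simple ring, because $K$ has center $k$, and
so its action on $K$ is faithful. Choose $c,d\in K$ with $\alpha(c)\neq0$ and
$\beta(d)\neq0$. Replacing $\beta$ by $\beta\cdot(d\otimes1)$ we may assume that
$\beta(1)\neq0$. The equation $\beta(x)=c$ has no solution in $D$, as one sees
by applying $\alpha$.

Write $\beta(x)=\mathbf{a}x\mathbf{b}$, where $\mathbf{a}$ is a row and
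$\mathbf{b}$ is a column over $K$, and set $B=\mathbf{b}c^{-1}\mathbf{a}$.
Suppose that $Bv=\lambda v$ with $\lambda\neq0$ and $v\neq0$, and put
$h=c^{-1}\mathbf{a}v$. Then $v=\lambda^{-1}\mathbf{b}h$, so $h\neq0$ and
$ch=\beta(\lambda^{-1})h$, which is impossible. Next,
$$
B^{\ell+1}=\mathbf{b}\,(c^{-1}\beta(1))^\ell c^{-1}\mathbf{a}\neq0
\qquad(\ell\geq0),
$$
so $B$ is not nilpotent. Finally, conjugation by a matrix over $k$ preserves
singular eigenvalues. A triangular matrix similar to $B$ over $k$ would then
have zero diagonal, and $B$ would be nilpotent.
\end{proof}

\begin{remark}{\rm
We do not know whether the eigenvalue $0$ can be removed as well when $k$ is
algebraically closed, nor whether Theorem \ref{main} has an analogue for
division algebras of odd degree.}
\end{remark}

\end{document}
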